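\documentclass[pra,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cE}{{\cal E}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bb}{{\bf b}}

\begin{document}

\title{Casimir force between a sphere and a plane mirror\\ to second order in their separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Casimir interaction of a sphere of radius $R$ with a plane mirror is studied at small surface distance $d$, for perfect conductors and for a scalar field with Dirichlet or Neumann boundary conditions. So far only the first correction to the proximity force approximation has been known exactly. We obtain the next two terms of the energy, of relative order $(d/R)^{3/2}$ and $(d/R)^2\ln(d/R)$, and hence the force through relative order $(d/R)^2$. The logarithmic term follows from the complete fourth order of the gradient expansion, which we determine with the help of conformal transformations. For perfect conductors its amplitude is $4/75+4/(3\pi^2)+152/(5\pi^4)$. The half-integer term is due to a massless mode of the gap. Its amplitude is given by an exact and manifestly positive integral, which for perfect conductors is approximately $2.67$.
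\end{abstract}

\maketitle

\section{Introduction}

Most precision measurements of the Casimir force employ a sphere whose radius $R$ is much larger than its distance $d$ from a plate. They are usually analyzed in the proximity force approximation (PFA), which for ideal boundary conditions gives
\begin{equation}
\cE_{\rm PFA}=\pi\Phi_0\frac{\hbar cR}{d^2},\qquad
F_{\rm PFA}=2\pi\Phi_0\frac{\hbar cR}{d^3}
\end{equation}
for the energy and the force. Here $\Phi_0\hbar c/d^3$ is the energy per area of parallel plates. Deviations from the PFA are controlled by $\xi=d/R$, and they have been bounded experimentally \cite{Krause}.

The scattering approach made it possible to compute this interaction over a wide range of separations \cite{Emig08,MaiaNeto}. Emig \cite{Emig08} fitted his numerical results to $\cE/\cE_{\rm PFA}=1+\theta_1\xi+\theta_2\xi^2$ for four combinations of scalar boundary conditions and for perfect conductors. In the latter case he found $\theta_1=-1.42$ and $\theta_2=2.39$. The first coefficient was later obtained exactly, both from the scattering formula \cite{BN,TBN,Henning} and from a gradient expansion in the local width of the gap \cite{FLM11,BEJK}. For perfect conductors it is $\theta_1=1/3-20/\pi^2$.

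Much less is known beyond first order. Bimonte, Emig, Jaffe and Kardar \cite{BEJK} inferred a term $\xi^2\ln\xi$ from Pad\'e approximants and estimated its amplitude. Schoger, Spreng, Ingold and Maia Neto \cite{Schoger} showed that for perfect conductors the next term is instead of order $\xi^{3/2}$, and exhibited it in numerical data. Fosco, Lombardo and Mazzitelli \cite{FLM12} discussed higher orders of the gradient expansion and related its nonanalytic terms to massless modes. Very recently, Fosco and Mazzitelli \cite{FM26} expressed the contribution of the massless mode of a Neumann scalar field as a functional determinant, and computed the resulting $\xi^{3/2}$ term for a cylinder. To our knowledge, neither the $\xi^{3/2}$ nor the $\xi^2\ln\xi$ amplitude has been derived for a sphere.

In this work we show that
\begin{equation}
\label{eq:main}
\frac{\cE}{\cE_{\rm PFA}}=1+\theta_1\xi+\theta_{3/2}\,\xi^{3/2}+\theta_{\log}\,\xi^2\ln\xi+O(\xi^2)
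\end{equation}
and determine $\theta_{3/2}$ and $\theta_{\log}$ for all five cases of Ref.~\cite{Emig08}, see Eq.~\eqref{eq:theta32} and Tab.~\ref{tab:thetas}. In Section \ref{sec:action} we construct the effective action of a narrow gap through fourth order in gradients. We adopt the treatment of the massless mode from Ref.~\cite{FM26} and extend it to the electromagnetic field. The idea that conformal symmetry constrains such actions comes from the theory of conformal defects \cite{Diatlyk,KRS}. In Section \ref{sec:sphere} we apply the action to a sphere.

Like the earlier work on the gradient expansion, our derivation rests on the separation of scales in the gap. Remainders are estimated by power counting and matching, not by rigorous bounds. All coefficients are given by exact expressions. Only the decimal values of $\theta_{3/2}$ involve an approximate quadrature.

\section{Effective action for a narrow gap}
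\label{sec:action}

In this Section we consider a mirror at $z=0$ and a gently curved surface at $z=H(\bx)$. We set $\hbar=c=1$ and include Euclidean time in $\bx=(x^0,x^1,x^2)$. Let $W[H]$ be $-\ln Z$ with the contributions of the isolated surfaces subtracted. For a static profile, $W=\cE\int dx^0$. In order to use the full symmetry of the problem we allow $H$ to depend on all three coordinates. If $H$ varies on a length $\ell$, the expansion parameter is $\epsilon=H/\ell$.

\subsection{Scalar field}

Each surface carries Dirichlet (D) or Neumann (N) conditions. All four cases can be treated together by setting
\begin{equation}
(\sigma,\alpha,\eta)=
\begin{cases}
(1,\,1,\,1)&\text{for like conditions},\\
(-1,\,-\frac78,\,-\frac12)&\text{for unlike conditions},
\end{cases}
\end{equation}
and $\nu=0$ ($\nu=1$) if the curved surface is of type D (N). Then $\Phi_0=-\alpha\pi^2/1440$.

The standing waves across the gap are three-dimensional fields with masses $n\pi/H$ for like and $(n+\frac12)\pi/H$ for unlike conditions. Integrating out the massive ones yields a local functional $W_{\rm loc}$. For two Neumann surfaces there is also a massless field, with contribution $W_0$. Hence $W=W_{\rm loc}+W_0$.

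{\it Local terms} --- Invariance under rotations and dilatations implies
\begin{equation}
\label{eq:Wloc}
W_{\rm loc}=\Phi_0\int\frac{d^3x}{H^3}\Big[1+\beta(\partial H)^2+A(\partial H)^4
+B\,H(\partial H)^2\partial^2H+C\,H^2(\partial^2H)^2+O(\epsilon^6)\Big].
\end{equation}
There are four more monomials with four derivatives. They are removed by adding the divergences of $\partial_iH(\partial H)^2/H^2$, $\partial_iH\,\partial^2H/H$, $\partial_jH\,\partial_i\partial_jH/H$ and $\partial_i\partial^2H$. We thus need three conditions to fix $A$, $B$ and $C$.

{\it Massless mode} --- A field $\phi=a(\bx)$ that is constant across the gap has the action
\begin{equation}
\label{eq:S0}
S_0=\frac12\int d^3x\,H^s(\partial a)^2
\end{equation}
with $s=1$. The symmetry $a\to a+$const.\ forbids a mass. In terms of $\psi=H^{s/2}a$ one obtains \cite{FM26}
\begin{equation}
\label{eq:W0}
W_0=\frac12\,{\rm tr}\ln(-\partial^2+V),\qquad V=H^{-s/2}\,\partial^2H^{s/2}.
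\end{equation}
We use dimensional regularization, so that the Jacobian and the term linear in $V$ vanish.

The potential $V$ involves only the length $\ell$. Therefore $W_0$ is of order $\epsilon^3$ relative to the PFA. The corrections to Eq.~\eqref{eq:S0} contain an even number of additional derivatives, and contribute at orders $\epsilon^5,\epsilon^7,\ldots$ These loops have no logarithmic divergences, since there are no local counterterms of odd order. It follows that the even orders of $W$ are local, and they can be matched to exact results separately from the odd ones.

{\it Weak deformations} --- A displacement $\delta H$ changes $W$ by
\begin{equation}
\label{eq:Hadamard}
\delta W=-\frac12\int d^3x\,\delta H\,\langle(\partial_n\phi)^2\rangle\quad\text{(D)},\qquad
\delta W=\frac12\int d^3x\,\delta H\,\langle(\nabla\phi)^2\rangle\quad\text{(N)},
\end{equation}
where the fields are evaluated on the curved surface. Let $H=1+h$, and write the term of second order in $h$ as $\int d^3k\,G(k)|h_\bk|^2/(2\pi)^3$. According to Eq.~\eqref{eq:Wloc}, the analytic part of the kernel is
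\begin{equation}
\label{eq:Gloc}
G(k)=\Phi_0\,(6+\beta k^2+Ck^4+\ldots).
\end{equation}

On the other hand, $G$ is given by the connected correlation function of the vertices in Eq.~\eqref{eq:Hadamard}. On a flat Neumann surface the propagator of $\phi$ is the image sum
\begin{equation}
g(x)=\sum_{n=-\infty}^\infty\frac{\sigma^n}{2\pi^2(x^2+4n^2)}=\frac{w(y)}{4\pi x},
\qquad x=|\bx|,\quad y=\frac{\pi x}{2},
\end{equation}
with $w=\coth y$ for like and $w=1/\sinh y$ for unlike conditions. Its Fourier transform is $(\coth p)^\sigma/p$. On a flat Dirichlet surface the propagator of $\partial_n\phi$ has the transform $-p(\coth p)^\sigma$ and therefore equals $\partial^2g$. Wick's theorem yields
\begin{equation}
\label{eq:kernels}
G_{\rm D}=-\frac14\int d^3x\,e^{i\bk\cdot\bx}(\partial^2g)^2,\qquad
G_{\rm N}=-\frac14\int d^3x\,e^{i\bk\cdot\bx}(\partial_i\partial_jg)^2 .
\end{equation}
For like conditions these are the kernels of Refs.~\cite{EHGK,FLM12}.

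Terms supported at coinciding points cannot change $\beta$ or $C$. They would require the expectation value of a bilinear operator of dimension three or one, respectively. The former, $\phi\,\partial_z\phi$, vanishes on the surface, and the latter does not exist.

The analytic part of $G$ is obtained by expanding the exponential and taking the finite part of each integral, i.e., by dropping divergent pure powers. At small $x$ this removes the self-energy of the surface. At large $x$ it removes the tail $g=1/(4\pi x)$, which belongs to $W_0$. Since all integrands are even in $y$, we may integrate by parts without boundary terms. With $S=1/\sinh^2y$, differentiation shows that
\begin{equation}
w''^2=\frac{S''''-16\alpha S}{30},\qquad w'^2=\frac{S''-4\eta S}{6},\qquad w^2=S+\text{const.}
\end{equation}
The finite parts of $\int_0^\infty dy\,y^jS$ are $-1$, $\pi^2/6$ and $\pi^4/30$ for $j=0,2,4$. The corresponding moments of $w''^2$ are then $8\alpha/15$, $-4\alpha\pi^2/45$ and $-4/5-4\alpha\pi^4/225$. Using $\partial^2g=\pi w''/(16x)$ we get
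\begin{equation}
\label{eq:GD}
G_{\rm D}=-\frac{\pi^2}{128}\int_0^\infty dy\,w''^2
\left(1-\frac{2k^2y^2}{3\pi^2}+\frac{2k^4y^4}{15\pi^4}-\ldots\right)
=6\Phi_0+\frac23\Phi_0k^2+\left(\frac1{1200\pi^2}+\frac{\alpha\pi^2}{54000}\right)k^4+\ldots
\end{equation}

For a Neumann surface we use the identity $(\partial_i\partial_jg)^2-(\partial^2g)^2=\partial^2(\partial g)^2-\partial_i\partial_j(\partial_ig\,\partial_jg)$, which gives
\begin{equation}
\label{eq:GN}
G_{\rm N}-G_{\rm D}=\frac14\int d^3x\,e^{i\bk\cdot\bx}\big[k^2-(\bk\cdot\hat\bx)^2\big](\partial g)^2
=\frac{M_0}{48}k^2-\frac{M_2}{120\pi^2}k^4+\ldots
\end{equation}
Here $M_j=\int_0^\infty dy\,y^j(w'-w/y)^2$. Since $(w'-w/y)^2=w'^2-(w^2/y)'$,
\begin{equation}
M_0=\int_0^\infty dy\,w'^2=\frac{2\eta}3,\qquad
M_2=\int_0^\infty dy\,(y^2w'^2+2w^2)=-\frac73-\frac{\eta\pi^2}9 .
\end{equation}
Comparison with Eq.~\eqref{eq:Gloc} yields
\begin{equation}
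\label{eq:betaC}
\beta=\frac23-\frac{20\nu\eta}{\alpha\pi^2},\qquad
C=-\frac2{75}-\frac{4\nu\eta}{3\alpha\pi^2}-\frac{6+140\nu}{5\alpha\pi^4}.
\end{equation}
The four values of $\beta$ agree with Ref.~\cite{BEJK}.

{\it Wedge} --- If $H$ depends on one coordinate only, an integration by parts shows that $A$ and $B$ enter through $\tilde A=A+\frac23B$. For a constant slope $t=\tan\vartheta$, Eq.~\eqref{eq:Wloc} gives
\begin{equation}
\label{eq:wedgeloc}
\frac{\delta W}{\delta H}=-\frac{3\Phi_0}{H^4}\big(1-\beta t^2-3\tilde At^4+\ldots\big).
\end{equation}
The stress in a wedge is known exactly \cite{DC}. It suffices to consider $\vartheta=\pi/q$ with even $q$, where the method of images applies. For two points at the same distance $\rho=H/\sin\vartheta$ from the edge, at angles $\varphi$ and $\varphi'$ from the tilted face, the propagator is
\begin{equation}
\sum_{n=0}^{q-1}\sigma^n\big[g_0(\varphi-\varphi'+2n\vartheta)\mp g_0(\varphi+\varphi'+2n\vartheta)\big],
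\qquad g_0(\varphi)=\frac1{16\pi^2\rho^2\sin^2(\varphi/2)}.
\end{equation}
The upper (lower) sign applies to a D (N) face. The terms with $n=0$ belong to the isolated face and are dropped. The standard sums of $\csc^2(n\pi/q)$ and $\csc^4(n\pi/q)$ give
\begin{equation}
\label{eq:sums}
2\sum_{n=1}^{q-1}\sigma^ng_0(2n\vartheta)=\frac{\eta q^2-1}{24\pi^2\rho^2},\qquad
\sum_{n=1}^{q-1}\sigma^ng_0''(2n\vartheta)=\frac{\alpha q^4-1}{480\pi^2\rho^2}.
\end{equation}
The first expression is $\langle\phi^2\rangle$ on a Neumann face. Using Eq.~\eqref{eq:Hadamard}, with $\langle(\nabla\phi)^2\rangle=\frac12\nabla^2\langle\phi^2\rangle$ in the Neumann case, we find
\begin{equation}
\frac{\delta W}{\delta H}=\frac{\alpha q^4-1+20\nu(\eta q^2-1)}{480\pi^2\rho^4}.
\end{equation}
We expand this in $t$, using $\sin^4\vartheta/\vartheta^4=1-\frac23t^2+\frac{29}{45}t^4+\ldots$ and $\sin^4\vartheta/\vartheta^2=t^2-\frac43t^4+\ldots$ Comparison with Eq.~\eqref{eq:wedgeloc} reproduces $\beta$ and yields
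\begin{equation}
\label{eq:Atilde}
\tilde A=-\frac{29}{135}+\frac{80\nu\eta}{9\alpha\pi^2}+\frac{1+20\nu}{3\alpha\pi^4}.
\end{equation}

{\it Conformal transformations} --- The third condition cannot come from uniaxial profiles. We obtain it from the special conformal transformation $\delta X=2(\bb\cdot X)X-X^2\bb$ of $X=(\bx,z)$, with $\bb$ parallel to the mirror. It maps the mirror onto itself and changes the profile by $\delta_0H+\delta_1H$, where
\begin{equation}
\delta_0H=2(\bb\cdot\bx)H-\big[2(\bb\cdot\bx)\bx-x^2\bb\big]\cdot\partial H,\qquad
\delta_1H=H^2\,\bb\cdot\partial H .
\end{equation}
The part $\delta_0$ acts at each point as a translation, rotation and dilatation, which change the integrand of Eq.~\eqref{eq:Wloc} by a total derivative. In addition it shifts $\partial_iH$ by $2b_iH$ and $\partial^2H$ by $6\,\bb\cdot\partial H$. The part $\delta_1$ raises the order in $\epsilon$ by two.

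Through second order the variation of $W$ is a total derivative. At fourth order there are two integrals,
\begin{equation}
J=\int d^3x\,\frac{(\partial H)^2\,\bb\cdot\partial H}{H^2},\qquad
J'=\int d^3x\,\frac{\partial^2H\;\bb\cdot\partial H}{H}=\frac J2 ,
\end{equation}
where the last equality follows by partial integration. The action of $\delta_0$ on the quartic terms gives $(8A+6B)J+(4B+12C)J'$. The action of $\delta_1$ on the term proportional to $\beta$ gives $\beta(3J-2J')$. Hence
\begin{equation}
\label{eq:Ward}
\delta W=2\Phi_0\,\Delta\,J,\qquad \Delta\equiv\beta+4A+4B+3C .
\end{equation}

This variation can also be computed directly. The field transforms as $\phi\to(1-2\bb\cdot\bx)\phi$. Its action then changes only by the surface term $-\oint dS\,\phi^2\,\bb\cdot{\bf n}$, where ${\bf n}$ is the normal pointing out of the gap. This term vanishes on the mirror, since $\bb\cdot{\bf n}=0$ there. It also vanishes on a Dirichlet surface. Since $J\ne0$ for a generic profile,
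\begin{equation}
\label{eq:DeltaD}
\Delta=0\qquad\text{(curved surface of type D)}.
\end{equation}

On a Neumann surface we have $\delta W=\int d^3x\,\langle\phi^2\rangle\,\bb\cdot\partial H$. The even orders of the expectation value are local,
\begin{equation}
\langle\phi^2\rangle=H^{-2}\big[p_0+p_1(\partial H)^2+p_2H\partial^2H+\ldots\big],
\end{equation}
so that $\delta W=(p_1+p_2/2)J$. The first sum of Eq.~\eqref{eq:sums} gives $p_0=\eta/24$ and $p_1=-\eta/72-1/(24\pi^2)$. The linear response to a weak deformation is
\begin{equation}
\delta\langle\phi^2(\bx)\rangle=-\int d^3x'\,h(\bx')\,[\partial g(\bx-\bx')]^2 .
\end{equation}
Expanding $h$ about $\bx$, the zeroth moment is $-M_0/8=-2p_0$, as it must be. The second moment gives $p_2=-M_2/(12\pi^2)$. Thus
\begin{equation}
\label{eq:DeltaN}
\Delta=\frac{2p_1+p_2}{4\Phi_0}=\frac{20\eta}{3\alpha\pi^2}-\frac{40}{\alpha\pi^4}
\qquad\text{(curved surface of type N)}.
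\end{equation}
The fourth order is now completely determined, with $C$ from Eq.~\eqref{eq:betaC} and
\begin{equation}
\label{eq:AB}
A=3\tilde A-\tfrac12(\Delta-\beta-3C),\qquad B=\tfrac34(\Delta-\beta-3C)-3\tilde A .
\end{equation}

\subsection{Electromagnetic field}

Between perfect conductors the electromagnetic (EM) field has two towers of massive modes and one massless mode, and $\Phi_0=-\pi^2/720$.

{\it Massless mode} --- The tangential components of the potential ${\cal A}$ vanish on both surfaces. The massless field is the gauge invariant integral $a=\int_0^Hdz\,{\cal A}_z$. It is carried by the one-form ${\cal A}=a\,d(z/H)$, which obeys the boundary conditions for any profile. The field strength is $da\wedge d(z/H)$, so that constant $a$ costs no action. The component $F_{iz}$ equals $\partial_ia/H$, while $F_{ij}$ is smaller by a factor $\partial H$. Integration over $z$ gives Eq.~\eqref{eq:S0}, now with
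\begin{equation}
s=-1 .
\end{equation}
With this value, Eq.~\eqref{eq:W0} and the power counting below it apply unchanged.

{\it Local terms} --- For uniaxial profiles the EM problem separates exactly into a scalar field with Dirichlet conditions and one with Neumann conditions on both surfaces \cite{EHGK}. The coefficients $\beta$, $C$ and $\tilde A$ are fixed by such profiles. They are therefore given by Eqs.~\eqref{eq:betaC} and \eqref{eq:Atilde} with $\alpha=\eta=1$ and $\nu=\frac12$.

This averaging does not apply to $\Delta$. Both the Maxwell action and the boundary conditions of a perfect conductor are conformally invariant, and hence $\Delta=0$. We obtain $\beta=2/3-10/\pi^2$ and
\begin{equation}
\label{eq:EMcoeff}
A=-\frac{79}{225}+\frac{22}{3\pi^2}-\frac{59}{5\pi^4},\qquad
B=\frac{46}{225}-\frac{13}{3\pi^2}+\frac{116}{5\pi^4},\qquad
C=-\frac2{75}-\frac2{3\pi^2}-\frac{76}{5\pi^4}.
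\end{equation}

{\it Comparison with an exact solution} --- These results can be tested on a three-sphere opposite a hyperplane in four dimensions. We set $R=1$ and $H=\xi+h$. Then $d^3x=4\pi\sqrt{2h}\,(1-\frac54h+\frac7{32}h^2+\ldots)\,dh$, $(\partial H)^2=2h+3h^2+\ldots$ and $\partial^2H=3+\ldots$ The half-integer powers of $\xi$ in Eq.~\eqref{eq:Wloc} are given by analytically continued beta integrals. They are
\begin{equation}
\label{eq:S3}
\frac{W_{\rm loc}}{W_{\rm PFA}}=1+\Big(6\beta-\frac{15}4\Big)\xi
+\Big(-\frac{105}{32}+\frac{33}2\beta+36\tilde A-24\Delta\Big)\xi^2+\ldots
\end{equation}

The same geometry is conformal to two concentric three-spheres with radii in the ratio $e^\tau$, where $\cosh\tau=1+\xi$. It can thus be solved exactly, as Bimonte \cite{Bimonte16} has done for the EM field. The mode sums and their expansions are
\begin{align}
W_{\rm D/D}&=\frac12\sum_{n\ge1}n^2\ln(1-e^{-2n\tau})\simeq-\frac{\pi^4}{720\tau^3}\Big(1+\frac{3\tau^4}{\pi^4}\Big),\\
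W_{\rm EM}&=\sum_{n\ge2}(n^2-1)\ln(1-e^{-2n\tau})\simeq-\frac{\pi^4}{360\tau^3}\Big(1-\frac{30\tau^2}{\pi^2}+\frac{33\tau^4}{\pi^4}\Big),
\end{align}
up to constants and, in the second line, a logarithm from the massless mode. With $\tau=\sqrt{2\xi}\,(1-\xi/12+3\xi^2/160+\ldots)$, the relative coefficients of $\xi^2$ are
\begin{equation}
-\frac7{480}+\frac{12}{\pi^4}\quad\text{(D/D)},\qquad
-\frac7{480}-\frac5{\pi^2}+\frac{132}{\pi^4}\quad\text{(EM)}.
\end{equation}
Both agree exactly with Eq.~\eqref{eq:S3} for $\Delta=0$. This is an independent check of Eqs.~\eqref{eq:Atilde} and \eqref{eq:Ward}.

\section{Plate -- sphere geometry}
\label{sec:sphere}

We now consider the static profile $H=d+h$ with $h=R-\sqrt{R^2-r^2}$, where $r$ is the distance from the symmetry axis. The gap doubles in width at $r\approx\ell=\sqrt{2Rd}$, so that $\epsilon\sim\xi^{1/2}$ there. The gradient expansion remains valid for all $r\ll R$. We compute the force $F=-\partial\cE/\partial d$, since it is dominated by $r\sim\ell$ through the order of interest.

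\subsection{Small distance expansion}

{\it Local terms} --- With $h$ as integration variable we have $d^2x=2\pi(R-h)\,dh$, $(\partial H)^2=2h/R+3h^2/R^2+\ldots$ and $\partial^2H=2/R+\ldots$ Differentiating Eq.~\eqref{eq:Wloc} with respect to $d$ gives
\begin{align}
F_{\rm loc}&=2\pi\Phi_0\int_0^\infty dh\left\{\frac{3R}{H^4}+\frac{3(2\beta-1)h}{H^4}
+\frac1R\left[\frac{3(\beta+4A)h^2}{H^4}+\frac{8Bh}{H^3}+\frac{4C}{H^2}\right]\right\}+\ldots\nonumber\\
&=F_{\rm PFA}\Big[1+\big(\beta-\tfrac12\big)\xi+(\beta+4A+4B+4C)\,\xi^2+\ldots\Big].
\label{eq:Floc}
\end{align}
All integrals converge at $h\sim d$. By Eq.~\eqref{eq:Ward}, the last coefficient equals $C+\Delta$. For conformally invariant boundary conditions it is therefore just the coefficient $C$ of the perturbative kernel.

{\it Massless mode} --- To leading order $H=d(1+r^2/\ell^2)$. In the rest of this Section, lengths and inverse wave numbers are measured in units of $\ell$ unless $R$ appears explicitly. The potential of Eq.~\eqref{eq:W0} becomes
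\begin{equation}
V=\frac{r^2+2s}{(1+r^2)^2},\qquad U\equiv r^2V ,
\end{equation}
with $s=1$ for two Neumann surfaces and $s=-1$ for perfect conductors. At imaginary frequency $\kappa$ and angular momentum $m$, let $\psi_m$ be the regular solution of
\begin{equation}
\label{eq:radial}
(r\partial_r)^2\psi_m=(m^2+\kappa^2r^2+U)\,\psi_m ,
\end{equation}
normalized by $\psi_m/I_m(\kappa r)\to1$ for $r\to0$. It has no zeros because the action \eqref{eq:S0} is positive.

The radial determinant, divided by the free one, equals the Jost function $f_m=\lim_{r\to\infty}\psi_m/I_m(\kappa r)$ \cite{JostPais}. The term of $\ln f_m$ that is linear in $V$ is
\begin{equation}
T_m=\int_0^\infty\frac{dr}{r}\,U\,I_m(\kappa r)K_m(\kappa r).
\end{equation}
It must be omitted, as explained below Eq.~\eqref{eq:W0}. The energy of the massless mode is thus
\begin{equation}
\cE_0=-\frac1\ell\sum_{m=-\infty}^\infty c_m,\qquad
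c_m=\frac1{2\pi}\int_0^\infty d\kappa\,D_m(\kappa),\qquad D_m=T_m-\ln f_m .
\end{equation}

To simplify $D_m$ we introduce $y_m=r\partial_r\ln I_m(\kappa r)$ and $\delta_m=r\partial_r\ln\psi_m-y_m$. Then $\ln f_m=\int_0^\infty\delta_m\,dr/r$, and
\begin{equation}
\label{eq:Riccati}
r\partial_r\delta_m=U-2y_m\delta_m-\delta_m^2,\qquad\delta_m(0)=0 .
\end{equation}
The Wronskian of the Bessel functions implies $r\partial_r(I_mK_m)=2y_mI_mK_m-1$. Hence
\begin{equation}
r\partial_r(I_mK_m\delta_m)=I_mK_m(U-\delta_m^2)-\delta_m .
\end{equation}
The product $I_mK_m\delta_m$ vanishes at $r=0$ and at infinity, and integration gives $D_m=\int_0^\infty I_mK_m\delta_m^2\,dr/r$. Dividing $\cE_0$ by $\cE_{\rm PFA}$ we obtain the term $\theta_{3/2}\xi^{3/2}$ of Eq.~\eqref{eq:main}, with
\begin{equation}
\label{eq:theta32}
\theta_{3/2}=\frac1{2\sqrt2\,\pi^2|\Phi_0|}\sum_{m=-\infty}^\infty
\int_0^\infty d\kappa\int_0^\infty\frac{dr}r\,I_m(\kappa r)K_m(\kappa r)\,\delta_m^2(r,\kappa).
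\end{equation}
This expression has no free parameters and is strictly positive. Its convergence follows from the limiting forms in the next subsection. In the three scalar cases without a massless mode, $\theta_{3/2}=0$.

{\it Remainder} --- Three contributions have been neglected. The first consists of the higher local terms and of the region $r\sim R$, where the pressure is of order $R^{-4}$. It changes the force by $O(R^{-2}\ln\xi)$, which is of relative order $\xi^3\ln\xi$. The second consists of the corrections to the massless action and to the parabolic profile. It is of relative order $\epsilon^5\sim\xi^{5/2}$.

The third is the reflection of massless waves at the rim of the gap, $r\sim R$. It matters only for $\kappa\lesssim1/R$, since at higher frequencies the waves decay before they reach the rim. For $\ell\ll r\ll1/\kappa$ we have $U\to1$, and the solutions of Eq.~\eqref{eq:radial} behave as $r^{\pm\mu}$ with $\mu=\sqrt{m^2+1}\ge1$. If the regular solution contains the growing power, a round trip to the rim is suppressed by $(\ell/R)^{2\mu}$. The relative change of the force is then $O(\xi^{2+\mu})$, up to logarithms.

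The only exception is the EM mode with $m=0$, whose regular solution at $\kappa=0$ is $a=1$, i.e., $\psi_0\sim1/r$. For small $\kappa$ its flux is $r\partial_ra/(1+r^2)\simeq\kappa^2\ln r$ at large $r$. Matching to $a=f_0\,rI_1(\kappa r)+\kappa rK_1(\kappa r)$ gives
\begin{equation}
\label{eq:f0}
f_0\simeq\kappa\lambda,\qquad\lambda=\ln(2/\kappa)-\gamma ,
\end{equation}
where $\gamma$ is Euler's constant. The logarithm is that of the capacitance of the gap. The rim changes the ratio of flux to amplitude in the outer solution. This replaces $\lambda$ by $\lambda+\chi(\kappa R)$, with a function $\chi$ that does not depend on $d$. Since $\lambda\simeq\frac12|\ln\xi|$ for $\kappa\sim1/R$, the energy changes by
\begin{equation}
\int\frac{d\kappa}{2\pi}\ln\Big(1+\frac\chi\lambda\Big)=O\Big(\frac1{R\,|\ln\xi|}\Big).
\end{equation}
The corresponding force is of relative order $\xi^2/\ln^2\xi$.

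Collecting all terms, we arrive at
\begin{equation}
\label{eq:force}
\frac F{F_{\rm PFA}}=1+\big(\beta-\tfrac12\big)\xi+\frac{\theta_{3/2}}4\,\xi^{3/2}+(C+\Delta)\,\xi^2+o(\xi^2).
\end{equation}
Integration over $d$ gives Eq.~\eqref{eq:main}, with
\begin{equation}
\label{eq:thetalog}
\theta_1=2\beta-1,\qquad\theta_{\log}=-2\,(C+\Delta).
\end{equation}
The constant of integration is a term of order $1/R$ in the energy, i.e., of relative order $\xi^2$. It depends on the entire sphere and is not determined here, but it does not contribute to the force.

\subsection{Amplitude of the half-integer term}

{\it Large angular momenta} --- After multiplication by $r^2$, the operator of the $m$-th partial wave is the Laplacian of the hyperbolic plane plus the potential $m^2-\frac14+U$. The standard heat kernel expansion \cite{Vassilevich}, without the terms linear in $U$, gives
\begin{equation}
\label{eq:largem}
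c_m=\int_0^\infty\frac{dr}{r^2}\left[\frac{U^2}{16\pi m^2}-\frac{U^2+4U^3+2(r\partial_rU)^2}{192\pi m^4}+\ldots\right]
=\frac{9+4s}{512\,m^2}-\frac{191+82s}{24576\,m^4}+\ldots
\end{equation}
We use these two terms for $|m|\ge2$. They yield $\sum_{m\ge2}c_m\approx0.0059$ for $s=-1$ and $0.0155$ for $s=1$.

{\it Small angular momenta} --- For large $\kappa$ we have $\delta_m\simeq U/(2\kappa r)$ and $D_m\simeq\int_0^\infty dr\,V^2/(8\kappa^3)$. For $\kappa=0$ the regular solution is
\begin{equation}
a\propto r^m\,{}_2F_1\Big(\frac{m+s-\mu}2,\frac{m+s+\mu}2;m+1;-r^2\Big).
\end{equation}
Matching it to $I_\mu(\kappa r)$ gives, for $\kappa\to0$,
\begin{equation}
f_m\simeq\frac{\Gamma(\mu)\,\Gamma(\mu+1)\,(2/\kappa)^{\mu-m}}
{\Gamma\big(\frac{\mu+m+s}2\big)\,\Gamma\big(1+\frac{\mu+m-s}2\big)} ,
\end{equation}
except for $m=0$, $s=-1$, where Eq.~\eqref{eq:f0} applies. In the same limit the Mellin transform of $I_mK_m$ yields
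\begin{equation}
T_0\simeq\frac{\lambda^2}2+\Big(s-\frac12\Big)\lambda+\frac{\pi^2}8,\qquad T_1\simeq\frac{\lambda+s}2 .
\end{equation}

The function $D_m$ is analytic for $|{\rm Im}\ln\kappa|<\pi/2$, so that the trapezoidal rule in $\ln\kappa$ converges exponentially. We take the nodes $\kappa=4^j$, for which the error is of relative order $e^{-\pi^2/\ln4}\approx10^{-3}$. At small and large $\kappa$ we use the limiting forms, with their first corrections where needed. At the remaining nodes we start from the power series of $\psi_m$ and continue Eq.~\eqref{eq:Riccati} with the fourth order two-point Hermite rule, doubling $r^2$ in each step.

For example, for $s=-1$, $m=0$ and $\kappa=\frac14$, the values of $\delta_0$ at $r=\frac14,\frac12,1,2,4,8,16$ are
\[
-0.059,\quad-0.199,\quad-0.488,\quad-0.686,\quad-0.332,\quad0.213,\quad0.167,
\]
which give $D_0\approx0.70$. A check is available for $s=-1$ and $m=\kappa=1$. There $a\propto rI_1'(r)$ is an exact solution with $f_1=1$, and separate quadratures of $D_1$ and $T_1$ both give $0.00744$.

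\begin{table}[h]
\centering
\begin{tabular}{|c|c|ccccccc|c|}
\hline
field & $m$ & $j\le-4$ & $-3$ & $-2$ & $-1$ & $0$ & $1$ & $j\ge2$ & $c_m$\\
\hline
EM & 0 & 80.3 & 104.0 & 170.6 & 174.9 & 77.2 & 11.1 & 0.9 & 0.1366\\
EM & 1 & 1.9 & 3.4 & 6.7 & 8.0 & 7.4 & 4.1 & 0.7 & 0.0071\\
N / N & 0 & 87.3 & 119.6 & 211.1 & 241.5 & 116.8 & 16.6 & 1.3 & 0.1752\\
N / N & 1 & 2.6 & 5.2 & 13.5 & 26.2 & 26.7 & 8.6 & 1.0 & 0.0185\\
\hline
\end{tabular}
\caption{Values of $10^3\kappa D_m(\kappa)$ at $\kappa=4^j$. The outer columns are sums over the indicated nodes. The coefficient $c_m$ is $10^{-3}\ln4/(2\pi)$ times the sum of a row.}
\label{tab:quad}
\end{table}

From Tab.~\ref{tab:quad} and Eq.~\eqref{eq:largem} we find $\sum_mc_m\approx0.1626$ for perfect conductors and $0.2432$ for two Neumann surfaces. Since $\theta_{3/2}=\sum_mc_m/(\sqrt2\pi|\Phi_0|)$,
\begin{equation}
\theta_{3/2}^{\rm EM}\approx2.67,\qquad\theta_{3/2}^{\rm N/N}\approx8.0 .
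\end{equation}
This quadrature was done by hand. We expect it to be accurate to better than one percent, but we have no rigorous error bound for it.

\subsection{Corrections to the proximity force approximation}

The coefficients of Eq.~\eqref{eq:main} are collected in Tab.~\ref{tab:thetas}. Since $\theta_{\log}\ne0$ in all five cases, the coefficient $\theta_2$ of a quadratic fit has no limit as $\xi\to0$. Its fitted value depends on the range of separations used.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|l|}
\hline
plane / sphere & $\theta_1$ & $\theta_{3/2}$ & \multicolumn{1}{c|}{$\theta_{\log}$}\\
\hline
D / D & $\frac13$ & $0$ & $\frac4{75}+\frac{12}{5\pi^4}\approx0.0780$\\
N / N & $\frac13-\frac{40}{\pi^2}$ & $\approx8.0$ & $\frac4{75}-\frac{32}{3\pi^2}+\frac{692}{5\pi^4}\approx0.3934$\\
D / N & $\frac13-\frac{160}{7\pi^2}$ & $0$ & $\frac4{75}-\frac{128}{21\pi^2}-\frac{5536}{35\pi^4}\approx-2.1880$\\
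N / D & $\frac13$ & $0$ & $\frac4{75}-\frac{96}{35\pi^4}\approx0.0252$\\
\hline
EM / EM & $\frac13-\frac{20}{\pi^2}$ & $\approx2.67$ & $\frac4{75}+\frac4{3\pi^2}+\frac{152}{5\pi^4}\approx0.5005$\\
\hline
\end{tabular}
\caption{Coefficients of Eq.~\eqref{eq:main}. The values of $\theta_1$ are known \cite{BEJK,TBN}. The other two columns follow from Eqs.~\eqref{eq:theta32} and \eqref{eq:thetalog}.}
\label{tab:thetas}
\end{table}

\subsubsection{Scalar field}

For Dirichlet conditions, the Pad\'e analysis of Ref.~\cite{BEJK} gave $0.08$ for the amplitude of $\xi^2\ln\xi$. Our exact value $0.0780$ agrees with this estimate. For Neumann conditions the same analysis gave $-24.01$, which is far from our result. This is to be expected, since those approximants contain only integer powers and cannot represent the large term $8.0\,\xi^{3/2}$. The same applies to their estimate $-4.52$ for perfect conductors.

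\subsubsection{Electromagnetic field}

For a perfectly conducting sphere and mirror at zero temperature, the force is
\begin{equation}
\label{eq:EMforce}
F=-\frac{\pi^3\hbar cR}{360\,d^3}\left[1+\Big(\frac16-\frac{10}{\pi^2}\Big)\xi
+\frac{\theta_{3/2}^{\rm EM}}4\,\xi^{3/2}
-\Big(\frac2{75}+\frac2{3\pi^2}+\frac{76}{5\pi^4}\Big)\xi^2
+O\Big(\frac{\xi^2}{\ln^2\xi}\Big)\right].
\end{equation}
The half-integer term accounts for the behavior seen numerically in Ref.~\cite{Schoger}.\footnote{We recall the amplitude fitted in that work to be about $2.65$. This number is quoted from memory and has not been used above.}

Through first order in $\xi$, the EM energy equals the sum of the Dirichlet and Neumann energies \cite{BEJK}. This rule fails at both new orders. At order $\xi^{3/2}$ it would give an amplitude of $4.0$ instead of $2.67$, because the massless mode has stiffness $1/H$ for the EM field and $H$ for the scalar field. At order $\xi^2\ln\xi$ it fails because a perfect conductor is conformally invariant while a curved Neumann surface is not.

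For $R=100\,\mu$m and $d=1\,\mu$m, the three corrections in Eq.~\eqref{eq:EMforce} are $-8.5\times10^{-3}$, $6.7\times10^{-4}$ and $-2.5\times10^{-5}$. The half-integer term thus removes about $8\%$ of the first correction at this distance. Real metals and finite temperatures modify the massless mode and have not been treated here. For ideal boundaries, Eqs.~\eqref{eq:Wloc} and \eqref{eq:W0} give the same order of accuracy for other smooth profiles opposite a plane mirror.

\end{document}
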